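# A parity proof of the quantum McKay correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirillov and Ostrik classified the rigid commutative algebras in the semisimple category of $U_q(\mathfrak{sl}_2)$-modules by the Dynkin diagrams $\mathsf A_n,\mathsf D_{2n},\mathsf E_6,\mathsf E_8$. We give a short proof, including existence and uniqueness. It uses only the Temperley–Lieb description of the category and the list of graphs of norm less than $2$. In place of conformal embeddings, the commutativity of the two exceptional algebras comes from the fact that $3+1$, $5+1$ and $9+3$ are even.

## 1. Introduction

Let $l\ge2$, $k=l-2$ and $q=e^{\pi i/l}$. Let $\mathcal C$ be the semisimple ribbon category attached to $U_q(\mathfrak{sl}_2)$, with simple objects $\mathbf 1=V_0,\dots,V_k$, braiding $R$ and twist $\theta$.

Let $(A,\mu,\iota)$ be an associative unital algebra in $\mathcal C$ with $\dim\operatorname{Hom}(\mathbf 1,A)=1$. Define $\varepsilon\colon A\to\mathbf 1$ by $\varepsilon\iota=1$. The algebra is *rigid* if the pairing $\varepsilon\mu$ is nondegenerate and $\dim A\neq0$. We call it *admissible* if it is rigid, commutative ($\mu R=\mu$), and $\theta_A=\mathrm{id}$. Write $\operatorname{Rep}A$ for the category of left $A$-modules in $\mathcal C$, and $F(V)=A\otimes V$ for the free module.

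**Theorem** (Kirillov–Ostrik [KO, Theorem 6.1]). *Isomorphism classes of admissible algebras in $\mathcal C$ are in bijection with the Dynkin diagrams of types $\mathsf A_n,\mathsf D_{2n},\mathsf E_6,\mathsf E_8$ with Coxeter number $l$. The vertices of the diagram of $A$ are the simple objects of $\operatorname{Rep}A$. The matrix of tensor product with $F(V_1)$ is the adjacency matrix of the diagram, that is, $2$ minus its Cartan matrix.*

### Previous proofs

The proof in [KO] makes $\operatorname{Rep}A$ a rigid monoidal category, applies the classification of based modules in [EK], and then treats the diagrams separately. Existence for $\mathsf E_6$ and $\mathsf E_8$ comes from the conformal embeddings $(\widehat{\mathfrak{sl}}_2)_{10}\subset(\widehat{\mathfrak{sp}}_4)_1$ and $(\widehat{\mathfrak{sl}}_2)_{28}\subset(\widehat G_2)_1$, together with the equivalence between quantum group and affine Lie algebra categories. Uniqueness for $\mathsf E_8$ uses the correspondence between algebras and vertex algebra extensions, proved in full in [HKL].

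The simplest treatment I know is that of Etingof and Ostrik [EO], who classify *module categories* over $\mathcal C$ by linear algebra on graphs. That classification does not involve the braiding. It includes $\mathsf D_{\rm odd}$ and $\mathsf E_7$, and it does not decide which of the associated algebras are commutative.

Recent accounts still obtain the two exceptional commutative algebras from conformal embeddings [Ga, EMK]. The parallel existence problem for subfactors was solved by explicit computation [BN, Iz], and later by annular Temperley–Lieb representation theory [Jo].

### What is new

The theorem is not new. The contribution is the proof, and mainly its commutativity argument (§5), which I have not found in the literature. Closed walks on the diagram form an associative algebra. Its first nontrivial summand commutes with itself, because the braiding is $+1$ on every channel in which the product can be nonzero. That summand therefore generates a commutative algebra, which the classification identifies as the one we want. No structure constant, connection or $6j$-symbol is computed.

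The rest of the proof is arranged so that one divisibility condition selects the diagrams (§3) and one recursion proves uniqueness in all types (§4). We need neither modularity, nor the monoidal structure of $\operatorname{Rep}A$, nor any classification theorem from [KO], [EK] or [EO].

Several ideas are borrowed, and are reproved here in the form needed.

- The Temperley–Lieb action on walks is classical [GHJ]. The recursion on a tree is from [EO].
- The algebra of closed walks is a concrete form of Ostrik's internal endomorphism algebra [Os].
- Testing the twist at the first branching is a form of Ocneanu's lemma; see [Ga], and [Bi] for a related congruence.
- Looking for a lowest generator inside an algebra of walks is Jones's strategy in [Jo].

## 2. Preliminaries

If $l=2$, then $\mathcal C$ is the category of vector spaces, $V_1=0$, and the only admissible algebra is $\mathbf 1$, with diagram $\mathsf A_1$. Assume from now on that $l\ge3$. Put $X=V_1$, $\delta=2\cos(\pi/l)$ and $t=q^{1/2}=e^{\pi i/2l}$. Define polynomials by $U_{-1}=0$, $U_0=1$ and $U_{n+1}(z)=zU_n(z)-U_{n-1}(z)$.

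We use three standard facts. For the first two see [BK, §3.3] and [Tu, Ch. XII]; the presentation in (F2) is also stated in [EO, §2.3]. For the third see [GHJ, §1.4].

**(F1)** The $V_n$ are self-dual and have positive dimension, and $\dim X=\delta$. With $V_{-1}=V_{k+1}=0$,
$$V_n\otimes X\cong V_{n-1}\oplus V_{n+1},\qquad V_n\otimes V_n\cong\bigoplus_{j=0}^{\min(n,\,k-n)}V_{2j}.$$
The twist of $V_n$ is $t^{n(n+2)}$. Thus it equals $1$ exactly when $n=2j$ and $l\mid j(j+1)$.

**(F2)** Let $TL$ be the linear monoidal category generated by an object $X$ and morphisms $\cup\colon\mathbf 1\to X\otimes X$ and $\cap\colon X\otimes X\to\mathbf 1$, subject to
$$(\cap\otimes1)(1\otimes\cup)=1=(1\otimes\cap)(\cup\otimes1),\qquad \cap\circ\cup=-\delta,$$
and completed under direct sums and summands. The Jones–Wenzl idempotents $p_n\in\operatorname{End}(X^{\otimes n})$ exist for $n\le k+1$ and kill all cups and caps. Their images $P_n$ satisfy $P_n\otimes X\cong P_{n-1}\oplus P_{n+1}$ for $1\le n\le k$. The category $\mathcal C$ is the quotient of $TL$ by the tensor ideal generated by $p_{k+1}$. In it $P_n$ becomes $V_n$, and $R_{X,X}=t+t^{-1}\,\cup\circ\cap$.

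**(F3)** A finite connected graph, without loops but possibly with multiple edges, has a positive eigenvector with eigenvalue $2\cos(\pi/l)$ if and only if it is an ADE diagram with Coxeter number $l$.

The next two lemmas are also well known; see [KL] for the first. We include their proofs.

**Lemma 1.** *If $V_n$ has trivial twist, then $R$ acts on $V_{2j}\subset V_n\otimes V_n$ by $(-1)^jq^{j(j+1)}$.*

*Proof.* Up to a scalar, the inclusion is $Y=(p_n\otimes p_n)\,y\,p_{2j}$, where $y$ consists of $n-j$ nested cups with $j$ vertical strands on each side. Indeed, the idempotents kill every other diagram.

Let $\Delta_m$ be the half-twist braid on $m$ strands. Each crossing acts on $p_m$ by $t$, so $\Delta_m$ acts on it by $t^{m(m-1)/2}$. The braid $\Delta_{2n}=R_{X^{\otimes n},X^{\otimes n}}(\Delta_n\otimes\Delta_n)$ commutes with $p_n\otimes p_n$. Since $R_{X,X}\cup=-t^{-3}\cup$, sliding the cups through it gives $\Delta_{2n}y=(-t^{-3})^{n-j}y\Delta_{2j}$. Hence
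$$t^{n(n-1)}RY=\Delta_{2n}Y=(-t^{-3})^{n-j}\,t^{j(2j-1)}\,Y.$$
So $RY=(-1)^{n-j}t^{2j(j+1)-n(n+2)}Y$. By hypothesis $n$ is even and $t^{n(n+2)}=1$. ∎

**Lemma 2** (Maschke's argument). *If $A$ is admissible, then $\operatorname{Rep}A$ is semisimple.*

*Proof.* Let $\beta=\varepsilon\mu$, and let $\gamma\colon\mathbf 1\to A\otimes A$ be the dual copairing. Then
$$(\mu\otimes1)(1\otimes\gamma)=(1\otimes\mu)(\gamma\otimes1).\tag{1}$$
Indeed, since $\beta(\mu\otimes1)=\beta(1\otimes\mu)$, the injective operation $g\mapsto(\beta\otimes1)(1\otimes g)$ sends both sides to $\mu$. Also $\dim A=\beta R(\theta\otimes1)\gamma=\beta\gamma$, so $\mu\gamma=(\dim A)\iota$.

For a module $M$, it follows that $(\dim A)^{-1}(1\otimes\mu_M)(\gamma\otimes1)$ is a section of the action $\mu_M\colon A\otimes M\to M$. By (1) it is a module map. So every module is a summand of a free module. Free modules are projective, because $\operatorname{Hom}_A(A\otimes V,-)=\operatorname{Hom}(V,-)$ is exact. Hence all modules are projective, and they have finite length. ∎

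## 3. The diagram of an algebra

Let $A$ be admissible. The module $F(V)\otimes_AM$ is $V\otimes M$, with $A$ acting on $M$ through the braiding. The map $R_{M,V}$ identifies it with $M\otimes V$, with $A$ acting on the first factor. We use this second form.

Let $M_x$, $x\in I$, be the simple modules. There are finitely many, since each occurs in some $A\otimes V_n$. As $\operatorname{End}_A(A)=\operatorname{Hom}(\mathbf 1,A)=\mathbb C$, one of them is $M_v=A$. Put
$$\Gamma_{xy}=\dim\operatorname{Hom}_A(M_x\otimes X,M_y).$$
This matrix is symmetric because $X$ is self-dual, and we regard it as a graph with root $v$. By definition it is the matrix of tensor product with $F(V_1)$.

**Proposition 3.** *The graph $\Gamma$ is one of the following, $v$ is the end of a longest arm, and $A$ decomposes as shown.*

| $\Gamma$ | $l$ | $r$ | $A$ as an object |
|---|---|---|---|
| $\mathsf A_{l-1}$ | any | – | $V_0$ |
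| $\mathsf D_{r+2}$ | $2r+2$ | even, $\ge2$ | $V_0\oplus V_{2r}$ |
| $\mathsf E_6$ | $12$ | $3$ | $V_0\oplus V_6$ |
| $\mathsf E_8$ | $30$ | $5$ | $V_0\oplus V_{10}\oplus V_{18}\oplus V_{28}$ |

*Here $r$ is the number of vertices on that arm, including the branch vertex. In type $\mathsf A$, the root is an end of the path.*

*Proof.* Every simple module occurs in some $A\otimes X^{\otimes n}$, so $\Gamma$ is connected. Since $\theta_A=\mathrm{id}$, only even $V_m$ occur in $A$. Thus $A\otimes X^{\otimes n}$ contains only $V_m$ with $m\equiv n \pmod 2$, and $\Gamma$ has no loops. The vector $(\dim M_x)_x$ is a positive eigenvector with eigenvalue $\delta$. By (F3), $\Gamma$ is an ADE diagram with Coxeter number $l$.

For $n\le k+1$, the class of $A\otimes V_n$ in $\mathbb ZI$ is $w_n=U_n(\Gamma)v$. In particular $w_{k+1}=0$. With the vertices orthonormal, adjunction gives
$$\dim\operatorname{Hom}(V_n,A)=\langle w_n,v\rangle,\qquad \dim\operatorname{Hom}(V_n\otimes V_n,A)=\langle w_n,w_n\rangle.\tag{2}$$

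If $\Gamma$ is a path with end $v$, then $w_n$ is the vertex at distance $n$ from $v$, and $A=V_0$.

Otherwise, let $r\ge1$ be the least distance from $v$ at which there is more than one vertex. By induction, for $n\le r$ the vector $w_n$ is the sum of the vertices at distance $n$. Hence $r\le k$ and $\langle w_r,w_r\rangle>\langle w_{r-1},w_{r-1}\rangle$. By (F1), the only possible summand of $V_r\otimes V_r$ that is absent from $V_{r-1}\otimes V_{r-1}$ is $V_{2r}$. So (2) shows that $2r\le k$ and $V_{2r}\subset A$. Its twist is trivial, and therefore
$$\boxed{\,l\mid r(r+1).\,}$$

Since $l\ge3$, we have $r\ge2$. So $\Gamma$ has a branch vertex, and $v$ is the end of an arm with $r$ vertices. The condition now decides every case:

| $\Gamma$ | arms | $l$ | solutions |
|---|---|---|---|
| $\mathsf D_n$ | $2,2,n-2$ | $2n-2$ | $r=n-2$ with $n$ even |
| $\mathsf E_6$ | $2,3,3$ | $12$ | $r=3$ |
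| $\mathsf E_7$ | $2,3,4$ | $18$ | none |
| $\mathsf E_8$ | $2,3,5$ | $30$ | $r=5$ |

(In the first row, $r=2$ forces $l=6$, so $n=4$ and again $r=n-2$.)

It remains to compute $\langle w_n,v\rangle$ for $n\le k$ from $w_{n+1}=\Gamma w_n-w_{n-1}$. Once $w_{m+1}=w_{m-1}$, the sequence retraces its steps.

- For $\mathsf D_{r+2}$ we have $w_{r+1}=w_{r-1}$. So $v$ occurs for $n=0,2r$.
- For $\mathsf E_6$, take the chain $v=a,b,c,d,e$, with $f$ joined to $c$. Then $w_0,\dots,w_{10}$ are
$$a,\ \ b,\ \ c,\ \ d{+}f,\ \ c{+}e,\ \ b{+}d,\ \ a{+}c,\ \ b{+}f,\ \ c,\ \ d,\ \ e.$$
So $v$ occurs for $n=0,6$.
- For $\mathsf E_8$, take the chain $v=a,b,\dots,g$, with $h$ joined to $e$. Then $w_0,\dots,w_{14}$ are
$$a,\ \ b,\ \ c,\ \ d,\ \ e,\ \ f{+}h,\ \ e{+}g,\ \ d{+}f,\ \ c{+}e,\ \ b{+}d{+}h,$$
$$a{+}c{+}e,\ \ b{+}d{+}f,\ \ c{+}e{+}g,\ \ d{+}f{+}h,\ \ 2e,$$
and $w_{15}=w_{13}$. So $v$ occurs for $n=0,10,18,28$.

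Each occurrence has multiplicity one. ∎

## 4. Uniqueness

Let $\mathcal G$ be the monoidal category of finite-dimensional $I\times I$-graded vector spaces, with $(E\otimes E')_{xz}=\bigoplus_yE_{xy}\otimes E'_{yz}$. For admissible $A$, put
$$H(V)_{xy}=\operatorname{Hom}_A(M_x\otimes V,M_y).$$
Decomposing $M_x\otimes V$ into simple modules shows that the product $\varphi\cdot\psi=\psi\circ(\varphi\otimes1)$ gives an isomorphism $H(V)\otimes H(V')\to H(V\otimes V')$. This product is natural and associative. So $H\colon\mathcal C\to\mathcal G$ is a contravariant monoidal functor: it reverses arrows and keeps the order of tensor factors.

The functor remembers the algebra:
$$H(V)_{vv}=\operatorname{Hom}(V,A),\qquad\text{with product}\quad\varphi\cdot\psi=\mu(\varphi\otimes\psi).\tag{3}$$

For each ordered pair of adjacent vertices $x\sim y$, choose a basis vector $(xy)$ of the line $H(X)_{xy}$. Then the walks $(x_0x_1\dots x_n)$ form a basis of $H(X^{\otimes n})$, and the product is concatenation. Since $H(\cup)$ and $H(\cap)$ preserve the grading, there are scalars $\alpha_{xy},\alpha'_{xy}$ with
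$$H(\cup)(xyz)=\begin{cases}\alpha_{xy}\,(x)&z=x,\\0&z\ne x,\end{cases}\qquad H(\cap)(x)=\sum_{y\sim x}\alpha'_{xy}\,(xyx).\tag{4}$$
The two zigzags in (F2) multiply $(xy)$ by $\alpha'_{xy}\alpha_{yx}$ and by $\alpha'_{yx}\alpha_{xy}$. The loop multiplies $(x)$ by $\sum_y\alpha_{xy}\alpha'_{xy}$. So the defining relations of $TL$ are equivalent to
$$\alpha'_{xy}=\alpha_{yx}^{-1},\qquad\sum_{y\sim x}\frac{\alpha_{xy}}{\alpha_{yx}}=-\delta\quad\text{for all }x.\tag{5}$$

**Proposition 4.** *Admissible algebras with the same diagram are isomorphic.*

*Proof.* By Proposition 3, the diagram determines its root up to a graph automorphism. View $\Gamma$ as a tree rooted at $v$. For each $x\neq v$, with parent $x^-$, rescale $(xx^-)$ so that $\alpha_{x^-x}=1$, and put $b_x=\alpha_{xx^-}$. Then (5) reads
$$b_x=-\delta-\sum_{y\text{ a child of }x}b_y^{-1}.$$
Working inward from the leaves, this determines every $b_x$. So the formulas (4) depend only on the rooted diagram.

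Now let $A$ and $A'$ have the same rooted diagram. Matching closed walks at $v$ gives bijections $\operatorname{Hom}(X^{\otimes n},A)\to\operatorname{Hom}(X^{\otimes n},A')$ that respect the unit and products. They commute with cups and caps in every position, hence with all morphisms between powers of $X$.

Every object of $\mathcal C$ is a summand of a sum of such powers. So these bijections extend to a natural isomorphism $\operatorname{Hom}(-,A)\cong\operatorname{Hom}(-,A')$ that respects the unit and the products (3). By Yoneda's lemma it comes from an algebra isomorphism $A\cong A'$. ∎

## 5. Existence

The algebra $\mathbf 1$ has diagram $\mathsf A_{l-1}$. Let $(\Gamma,v,l,r)$ be any other entry in Proposition 3, with vertex set $I$.

### Step 1. The algebra of closed walks

We run §4 backwards. Let $d$ be a positive vector with $\Gamma d=\delta d$. Changing its sign on one class of the bipartition gives a vector $s$ with $\Gamma s=-\delta s$. Then $\alpha_{xy}=s_y$ solves (5). So (4) defines a contravariant monoidal functor $H\colon TL\to\mathcal G$, where $H(X)$ has the directed edges as a basis.

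By (F2), the matrix of dimensions of $H(P_n)$ is $U_n(\Gamma)$ for $n\le k+1$. In particular $U_{k+1}(\Gamma)$ has nonnegative entries. It kills the positive vector $d$, since $U_{k+1}(\delta)=\sin\pi/\sin(\pi/l)=0$. So it is zero. Thus $H(p_{k+1})=0$, and $H$ descends to $\mathcal C$.

Since $\mathcal C$ is semisimple, the functor $V\mapsto H(V)_{vv}$ is represented by the object $L=\bigoplus_nH(V_n)_{vv}\otimes V_n$. Concatenation gives natural, associative, unital products
$$\operatorname{Hom}(V,L)\otimes\operatorname{Hom}(V',L)\to\operatorname{Hom}(V\otimes V',L).$$
By Yoneda's lemma, $\mu=\mathrm{id}_L\cdot\mathrm{id}_L$ makes $L$ an associative unital algebra satisfying (3).

The multiplicity of $V_n$ in $L$ is $U_n(\Gamma)_{vv}=\langle w_n,v\rangle$. In §3 we computed these numbers from the graph alone, so $L$ is the object listed in Proposition 3. In particular it is multiplicity free, and its first nontrivial summand is $W=V_{2r}$.

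### Step 2. Every subalgebra of $L$ is rigid

Let $\varphi\colon V_n\to L$ be the inclusion of a simple summand, and let $\eta\colon\mathbf 1\to V_n\otimes V_n$ be a coevaluation. Monoidal functors preserve dualities, so $H(\eta)$ pairs $H(V_n)_{xy}$ perfectly with $H(V_n)_{yx}$. As $\varphi$ spans $H(V_n)_{vv}$, we get
$$\mu(\varphi\otimes\varphi)\eta=H(\eta)(\varphi\cdot\varphi)\ne0\quad\text{in }\operatorname{Hom}(\mathbf 1,L)=\mathbb C\iota.$$
Thus $\varepsilon\mu$ is nonzero on $V_n\otimes V_n$, and hence nondegenerate there. Distinct simple summands are orthogonal, because they are self-dual and not isomorphic. So $\varepsilon\mu$ is nondegenerate on every subobject of $L$. Nonzero objects have positive dimension, so every unital subalgebra is rigid.

### Step 3. $W$ commutes with itself

The decomposition of $L$ and the fusion rules (F1) give the following table.

| $\Gamma$ | $j$ with $V_{2j}\subset L$ | $j(j+1)/l$ | $j$ with $V_{2j}\subset W\otimes W$ |
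|---|---|---|---|
| $\mathsf D_{r+2}$ | $0,\ r$ | $0,\ r/2$ | $j=0$ |
| $\mathsf E_6$ | $0,\ 3$ | $0,\ 1$ | $j\le4$ |
| $\mathsf E_8$ | $0,\ 5,\ 9,\ 14$ | $0,\ 1,\ 3,\ 7$ | $j\le10$ |

The third column consists of integers, so $\theta_L=\mathrm{id}$.

Consider a summand $V_{2j}$ of $W\otimes W$. If it does not occur in $L$, then both $\mu$ and $\mu R$ vanish on it. If it does occur in $L$, then by Lemma 1 the braiding acts on it by
$$(-1)^{\,j+j(j+1)/l}.$$
By the table, the exponent is $0$, $3+1$, $5+1$ or $9+3$. All of these are even. Therefore
$$\mu R=\mu\quad\text{on }W\otimes W.\tag{6}$$

### Step 4. The subalgebra generated by $W$

Let $\mu_n\colon W^{\otimes n}\to L$ be the iterated product, with $\mu_0=\iota$. Let $B=\sum_n\operatorname{im}\mu_n$ be the subalgebra generated by $W$. By associativity and (6), $\mu_n$ is unchanged by crossing two adjacent factors, and hence by any braid. By naturality of $R$,
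$$\mu R_{L,L}(\mu_m\otimes\mu_n)=\mu_{m+n}\,R_{W^{\otimes m},W^{\otimes n}}=\mu_{m+n}=\mu(\mu_m\otimes\mu_n).$$
So $B$ is commutative. By Steps 2 and 3 it is rigid and has trivial twist, so it is admissible.

Apply Proposition 3 to $B$. Its first nontrivial summand is $V_{2r}$, and the pair $(l,r)$ determines the entry of the table. Hence the diagram of $B$ is $\Gamma$, and in fact $B=L$.

Every admissible algebra thus has one of the listed diagrams (§3), the diagram determines the algebra (§4), and every listed diagram occurs (§5). The statements about simple modules and $F(V_1)$ hold by the definition of $\Gamma$. This proves the Theorem. ∎

**Remark.** The hypothesis $\theta_A=\mathrm{id}$ is known to be redundant (compare [FRS]), and (1) shows this quickly. Let $A$ be rigid and commutative. Then $\theta\mu=\mu R^2(\theta\otimes\theta)=\mu(\theta\otimes\theta)$ and $\mu(\theta\otimes1)\gamma=(\dim A)\iota$. Identity (1) did not use the twist, and composing it with $\mu(\theta\otimes1)$ gives $(\dim A)\,\theta_A=(\dim A)\,\mathrm{id}_A$. So the Theorem classifies all rigid commutative algebras in $\mathcal C$.
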